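\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{exm}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title[Area rigidity is not stable]{Area rigid metrics whose products with Euclidean space are not extremal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gromov asked whether extremality for scalar curvature survives the Riemannian product with $\R^m$, and he conjectured that area extremality does. We show that the answer is no in every dimension $n\geq 3$. There are area rigid metrics on $\Sph^n$, arbitrarily $C^{1,\alpha}$-close to the round one, whose products with $\R^m$ are not even gap length extremal, for any $m\geq1$. The area conjecture also fails among metrics of positive Ricci curvature. The examples come from a new Llarull type theorem which assumes no sign of the Ricci curvature: for $n\geq4$, the metric $v^{2/(n-2)}g_{\Sph^n}$ is area rigid whenever $\Delta v<(n-2)v$, and the constant $n-2$ is optimal. The same method gives complete area rigid manifolds with any finite number of ends.
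\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Some Riemannian manifolds cannot be made larger without losing scalar curvature somewhere. Llarull \cite{Ll} proved this for the round sphere, and Goette and Semmelmann \cite{GS} for closed manifolds with nonnegative curvature operator and non-zero Euler characteristic. This paper is about whether the property passes from a closed manifold $Y$ to the complete manifolds $Y\times\R^m$.

We use Gromov's terminology \cite{G17}. All manifolds are connected. A complete manifold $(Y,g_0)$ is
\begin{itemize}
\item \emph{length rigid} if $g_0$ is the only complete metric $g\geq g_0$ with $R_g\geq R_{g_0}$;
\item \emph{length extremal} if every such $g$ has $R_g=R_{g_0}$;
\item \emph{gap length extremal} if no such $g$ has $\inf(R_g-R_{g_0})>0$.
\end{itemize}
The three \emph{area} notions are obtained by replacing $g\geq g_0$ with the weaker condition $|a\wedge b|_g\geq|a\wedge b|_{g_0}$ for all tangent vectors $a,b$. Area rigidity is the strongest of the six properties, and gap length extremality is the weakest.

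\begin{problem}[Gromov, Question $D_3$ in \cite{G17}]\label{prob}
Is gap extremality always preserved in passing from $Y$ to $Y\times\R^m$?
\end{problem}

In \cite{G101} the area case is stated as a conjecture: if $Y$ is closed and area extremal, then $Y\times\R^m$ is gap area extremal for all $m$, and $Y\times\R$ is area extremal.

The known results point to a positive answer. Gromov \cite{G17} observed that the usual proofs by twisted Dirac operators extend to $Y\times\R^m$. Hao, Shi and Sun \cite{HSS} proved the length version for the round $\Sph^3$ and $m\leq4$, for maps from manifolds which need not be spin. G.~Zhu \cite{Zhu} extended this to all round spheres and all $m$, using the non-spin Llarull theorem of Wang, Wang, Xie and Zhu \cite{WWXZ}. For products with tori and other factors, see \cite{LZ,RT}.

We show that the answer to Problem \ref{prob} is negative and that both parts of the conjecture are false.

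\begin{theorem}\label{main}
Let $n\geq3$.
\begin{enumerate}
\item There is an area rigid metric $g_0$ on $\Sph^n$ such that $(\Sph^n,g_0)\times\R^m$ is not gap length extremal for any $m\geq1$.
\item There is an area rigid metric $g_0$ on $\Sph^n$ with $\Ric_{g_0}>0$ such that $(\Sph^n,g_0)\times\R^m$ is not gap area extremal for any $m\geq1$.
\end{enumerate}
In both cases $g_0$ can be chosen arbitrarily close to the round metric in $C^{1,\alpha}$, $0<\alpha<1$, with $R_{g_0}$ uniformly close to $n(n-1)$.
\end{theorem}

In particular, an arbitrarily $C^{1,\alpha}$-small change of the round metric on $\Sph^3$ can destroy the stability found in \cite{HSS}, while the sphere itself stays rigid.

The main ingredient is a new rigidity theorem. Put
\[
a_3=\tfrac12,\qquad a_n=n-2\quad(n\geq4).
\]

\begin{theorem}\label{conf}
Let $n\geq3$, and let $v$ be a smooth positive function on the unit sphere $\Sph^n$ with $\Delta v\leq a_nv$. Then
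\[
g_0=v^{\frac2{n-2}}g_{\Sph^n}
\]
is area extremal. It is area rigid if $\Delta v<a_nv$.

More generally, let $(M^n,g)$ be a closed spin manifold, and let $f:(M,g)\to(\Sph^n,g_0)$ be a smooth area non-increasing map of positive degree with $R_g\geq R_{g_0}\circ f$. If $n$ is odd, assume that the Jacobian of $f$ is nonnegative. Then $R_g=R_{g_0}\circ f$, and $f$ is an isometry if $\Delta v<a_nv$.
\end{theorem}

The case $v=1$ is Llarull's theorem. The condition on $v$ is linear and one-sided, and it does not bound the trace-free Hessian of $v$. So $\Ric_{g_0}$ may be very negative somewhere. To our knowledge, these are the first closed area extremal manifolds whose Ricci curvature is not nonnegative. For $n\geq4$ the constant cannot be improved.

\begin{exm}\label{sharp}
Let $d$ be the distance from a point of $\Sph^n$, and let $v_0=(\sin d)^{2-n}$. Then $\Delta v_0=(n-2)v_0$, and $v_0^{2/(n-2)}g_{\Sph^n}$ is the cylinder $\Sph^{n-1}\times\R$. Let $\eta$ be smooth, concave and nondecreasing, with $\eta(s)=s$ for $s\leq2$ and $\eta$ constant for large $s$. Then $v=\eta(v_0)$ is smooth on $\Sph^n$, and
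\[
\Delta v\leq(n-2)\eta'(v_0)v_0\leq(n-2)v.
\]
The metric $v^{2/(n-2)}g_{\Sph^n}$ contains a piece of the cylinder. That piece can be lengthened without changing the scalar curvature, so the metric is not length rigid.
\end{exm}

The second ingredient is that extremality of $Y\times\R^m$, unlike that of $Y$, forces a curvature condition on $Y$.

\begin{theorem}\label{nec}
Let $(Y,g_0)$ be a closed manifold and $m\geq1$.
\begin{enumerate}
\item If $Y\times\R^m$ is gap length extremal, then $\Ric_{g_0}\geq0$.
\item If $Y\times\R^m$ is gap area extremal, then $0\leq2\Ric_{g_0}\leq R_{g_0}\,g_0$. In dimension three, this says that the sectional curvature is nonnegative.
\end{enumerate}
\end{theorem}

The failure of stability is not confined to spheres or to conformally flat metrics. It occurs near the metrics of Goette and Semmelmann as well.

\begin{theorem}\label{general}
Let $(Y^n,g_1)$ be a closed oriented manifold with $\chi(Y)\neq0$, nonnegative curvature operator and $0<2\Ric_{g_1}<R_{g_1}\,g_1$. There is a constant $a>0$ such that $v^{2/(n-2)}g_1$ is area rigid for every smooth $v>0$ with $\Delta_{g_1}v<av$.

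Moreover, $g_1$ is a $C^{1,\alpha}$-limit of area rigid metrics whose products with $\R^m$, $m\geq1$, are not gap length extremal. On $\Sph^n$ with $n\geq4$ even, such metrics fill a non-empty $C^2$-open set.
\end{theorem}

There is also a noncompact version. For $k\geq3$ it applies to manifolds which, by the splitting theorem, have no complete metric of nonnegative Ricci curvature at all.

\begin{theorem}\label{ends}
Let $n\geq3$ and $0<a<a_n$. Let $p_1,\dots,p_k\in\Sph^n$ be distinct points, and let $v$ be a combination, with positive coefficients, of the Green functions of $a-\Delta$ with these poles. Then $g_0=v^{2/(n-2)}g_{\Sph^n}$ is a complete area rigid metric on $\Sph^n\setminus\{p_1,\dots,p_k\}$, and its scalar curvature is uniformly positive.
\end{theorem}

The closest earlier results concern lengths. Warped products with a log-concave warping function satisfy length comparison theorems, although their Ricci curvature can be negative; see Gromov \cite{G23}, Cecchini and Zeidler \cite{CZ}, and B\"ar, Brendle, Hanke and Wang \cite{BBHW}. Wang and Xie \cite{WX} treat certain conformal deformations of metrics with nonnegative curvature operator, on manifolds with boundary. For lengths alone, examples of this kind can be combined with Theorem \ref{nec}(1) to answer Problem \ref{prob}. Their proofs, however, pull back a function from the target and estimate its gradient. An area non-increasing map gives no such estimate.

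We pull back an $(n-1)$-form instead. The Dirac operator shows that a certain Schr\"odinger operator on $M$, built from the conformal Laplacian, is not positive. This use of conformal covariance goes back to Hijazi \cite{Hij} and Listing \cite{Lis}. On the model $(\Sph^n,g_0)$ the operator has the ground state $v^{-1/2}$. We regard the logarithmic gradient of the ground state as an $(n-1)$-form, pull it back to $M$, and insert it into Barta's inequality \cite{Bar}. The norm and the differential of this form involve only the $(n-1)$-dilation and the Jacobian of $f$, both of which are controlled by areas. The remaining error vanishes to first order at isometries, and the slack in Llarull's estimate absorbs it.

Two things are not done here. We do not decide whether the conditions in Theorem \ref{nec} make an extremal metric stably extremal. We also do not remove the spin assumption from the area comparison for maps, which is open even for the round sphere when $n\geq4$; see \cite{WWXZ}.

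Section \ref{sec2} contains the Dirac estimate, the pull-back construction and two inequalities for singular values. The theorems are proved in Section \ref{sec3}.

\section{Dirac operator and pull-back of vector fields}\label{sec2}

Throughout, $n\geq3$ and $c_n=\frac{4(n-1)}{n-2}$.

\subsection{Dirac operator}

Let $f:(M^n,g)\to(Y^n,g_1)$ be a smooth map between oriented manifolds. At each point choose positively oriented orthonormal frames $e_i$ and $\epsilon_i$ with $df(e_i)=\mu_i\epsilon_i$. The $\mu_i$ are the singular values up to sign, and their product is the Jacobian. We define a function $\C$ on $M$ in three cases.
\begin{itemize}
\item[(A)] $Y$ is the unit sphere, $n$ is even, $M$ is spin and $\deg f>0$. Put
\[
\C=\max\Big\{\sum_{i\neq j}\tau_i\tau_j\mu_i\mu_j:\ \tau_i=\pm1,\ \tau_1\cdots\tau_n=1\Big\}.
\]
\item[(B)] $Y$ is the unit sphere, $n$ is odd, $M$ is spin and $\deg f\neq0$. Put
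\[
\C=\sum_{i\neq j}|\mu_i\mu_j|.
\]
\item[(C)] $M=Y$, $f=\mathrm{id}$, $\chi(Y)\neq0$, and $g_1$ has nonnegative curvature operator. Let $K_{ij}$ be the sectional curvature of $g_1$ on $\epsilon_i\wedge\epsilon_j$, and put
\[
\C=\Big(R_{g_1}\sum_{i\neq j}K_{ij}\mu_i^2\mu_j^2\Big)^{1/2}.
\]
\end{itemize}
In each case $\C$ is continuous and independent of the frames. If $g$ is replaced by $w^2g$, then $\C$ is replaced by $w^{-2}\C$.

The next proposition follows from the arguments of \cite{Ll,GS}. We give the proof because we need these particular functions $\C$.

\begin{proposition}\label{dirac}
If $M$ is closed, then in each case the lowest eigenvalue of $-c_n\Delta_g+R_g-\C$ is nonpositive.
\end{proposition}

\begin{proof}
We first show that $R_g>\C$ cannot hold everywhere. Suppose it does.

\emph{Case} (A). Let $D$ be the Dirac operator on the tensor product of the spinor bundle of $M$ with the pull-back of the spinor bundle of $\Sph^n$. The Lichnerowicz formula reads \cite{Ll}
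\begin{equation}\label{lich}
D^2=\nabla^*\nabla+\frac14R_g-\frac14\sum_{i\neq j}\mu_i\mu_j\,T_iT_j .
\end{equation}
Here $T_i$ is the product of the Clifford actions of $e_i$ and $\epsilon_i$, normalized to be a self-adjoint involution. The $T_i$ commute, and $T_1\cdots T_n$ is the total grading. (For the identity of $\Sph^n$, the operator $D$ is $d+d^*$, the involution $T_i$ records whether a monomial contains $e_i^*$, and the grading is by parity.)

By the index theorem, the index of $D$ for this grading is $\chi(\Sph^n)\deg f>0$. So $D$ has a non-zero even harmonic section. On even sections the joint eigenvalues $\tau_i$ of the $T_i$ have product $1$, so the last term of \eqref{lich} is at least $-\C/4$. This contradicts $R_g>\C$.

\emph{Case} (B). Let $\vartheta:[0,1]\to[0,\pi]$ be smooth, equal to $0$ near $0$ and to $\pi$ near $1$. Fix $x_0\in\Sph^n$. Give $M\times\R/2\mathbb Z$ the metric $g+\rho^2ds^2$, and map it to $\Sph^{n+1}$ by
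\begin{equation}\label{susp}
(x,s)\longmapsto
\begin{cases}
\big(f(x)\sin\vartheta(s),\ \cos\vartheta(s)\big),&0\leq s\leq1,\\
\big(x_0\sin\vartheta(2-s),\ \cos\vartheta(2-s)\big),&1\leq s\leq2.
\end{cases}
\end{equation}
This map has degree $\pm\deg f$. Its singular values are at most $|\mu_1|,\dots,|\mu_n|$ and $\max|\vartheta'|/\rho$. For large $\rho$ this contradicts case (A).

\emph{Case} (C). The tensor product of the local spinor bundles of $g$ and $g_1$ is globally defined. Its Dirac operator has index $\chi(Y)\neq0$, as one sees by deforming $g$ to $g_1$. Write the curvature operator of $g_1$ locally as $\sum_\alpha\omega_\alpha\otimes\omega_\alpha$ with $2$-forms $\omega_\alpha$. Up to sign, the twisting term in the Lichnerowicz formula is $\frac12\sum_\alpha c_g(\omega_\alpha)\otimes c_{g_1}(\omega_\alpha)$, where $c$ denotes Clifford multiplication. The Bianchi identity gives $\sum_\alpha\omega_\alpha\wedge\omega_\alpha=0$. Therefore
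\[
\sum_\alpha c_{g_1}(\omega_\alpha)^*c_{g_1}(\omega_\alpha)=\frac12R_{g_1},\qquad
\sum_\alpha c_g(\omega_\alpha)^*c_g(\omega_\alpha)=\sum_{i<j}K_{ij}\mu_i^2\mu_j^2 .
\]
By the Cauchy--Schwarz inequality the twisting term is at least $-\C/4$. So the Dirac operator is invertible, a contradiction.

Now suppose the lowest eigenvalue is positive. Choose a smooth $V\geq\C$ for which $-c_n\Delta_g+R_g-V$ still has a positive lowest eigenvalue, and let $\varphi>0$ be the eigenfunction. The metric $\tilde g=\varphi^{4/(n-2)}g$ satisfies
\[
R_{\tilde g}>\varphi^{-\frac4{n-2}}V\geq\varphi^{-\frac4{n-2}}\C .
\]
The right side is the function $\C$ of $\tilde g$, so this has just been excluded.
\end{proof}

\subsection{Pull-back of vector fields}

Let $v>0$ be a smooth function on $(Y,g_1)$, and put
\[
\kappa=v^{-\frac2{n-2}},\qquad g_0=\kappa^{-1}g_1,\qquad X=\tfrac12\nabla^{g_0}\log v .
\]
We have $g_1=(v^{-1/2})^{4/(n-2)}g_0$ and $\Delta_{g_0}h=\kappa v^{-1}\dv_{g_1}(v\nabla^{g_1}h)$. The conformal transformation law of scalar curvature then gives
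\begin{equation}\label{confid}
\kappa R_{g_1}=R_{g_0}+c_n\big(\dv_{g_0}X-|X|_{g_0}^2\big),\qquad
\dv_{g_0}X=\kappa\,\frac{\Delta_{g_1}v}{2v}.
\end{equation}

Suppose that $f:(M,g)\to(Y,g_0)$ is area non-increasing. Let $\lambda_i$ be its signed singular values with respect to $g_0$, and let $J=\lambda_1\cdots\lambda_n$. Then $\mu_i=\sqrt\kappa\,\lambda_i$, and $|\lambda_i\lambda_j|\leq1$ for $i\neq j$. Hence every product of at least two of the $\lambda_i$ has absolute value at most $1$. Since $n\geq3$, we have $J=1$ only where $df$ is an isometry. From now on, functions on $Y$ are composed with $f$ without further mention.

\begin{proposition}\label{barta}
Suppose that $\C$ is a continuous function on $M$ and $\theta$ a constant with
\begin{equation}\label{slack}
\kappa R_{g_1}-\C\geq\theta\kappa(1-J).
\end{equation}
Then every compactly supported $\varphi\in C^1(M)$ satisfies
\[
\int_M\big(c_n|\nabla\varphi|^2+(R_g-\C)\varphi^2\big)\geq\int_M\Phi\,\varphi^2,
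\]
where
\begin{equation}\label{Phi}
\Phi=R_g-R_{g_0}+\kappa(1-J)\Big(\theta-\frac{c_n\Delta_{g_1}v}{2v}\Big).
\end{equation}
\end{proposition}

\begin{proof}
Define a vector field $\hat X$ on $M$ by
\[
\iota_{\hat X}\,d\mathrm{vol}_g=f^*\big(\iota_X\,d\mathrm{vol}_{g_0}\big).
\]
Pull-back commutes with $d$, and $f$ does not increase $(n-1)$-dimensional volume. Thus
\[
\dv_g\hat X=J\dv_{g_0}X,\qquad|\hat X|_g\leq|X|_{g_0}.
\]
Expanding $|\nabla\varphi+\varphi\hat X|^2\geq0$ and integrating by parts, we obtain
\[
\int_M|\nabla\varphi|^2\geq\int_M\big(\dv_g\hat X-|\hat X|^2\big)\varphi^2
\geq\int_M\big(J\dv_{g_0}X-|X|^2_{g_0}\big)\varphi^2 .
\]
By \eqref{confid},
\[
c_n\big(J\dv_{g_0}X-|X|^2_{g_0}\big)=\kappa R_{g_1}-R_{g_0}-(1-J)\,\kappa\,\frac{c_n\Delta_{g_1}v}{2v}.
\]
Add $R_g-\C$ and apply \eqref{slack}.
\end{proof}

\subsection{Singular values}

It remains to verify \eqref{slack}. Put $\theta_n=\frac12c_na_n$, so that $\theta_3=2$ and $\theta_n=2(n-1)$ for $n\geq4$.

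\begin{lemma}\label{alg}
Let $\ell_1,\dots,\ell_n$ be real numbers with $|\ell_i\ell_j|\leq1$ for $i\neq j$. If $n$ is odd, assume that all $\ell_i\geq0$. Then
\[
n(n-1)-\sum_{i\neq j}\ell_i\ell_j\geq\theta_n(1-\ell_1\cdots\ell_n).
\]
\end{lemma}

\begin{proof}
Write $P=\ell_1\cdots\ell_n$ and $E=\sum_{i<j}\ell_i\ell_j$. If $n=3$, then
\[
\sum_{i<j}(1-\ell_i\ell_j)\geq1-\prod_{i<j}\ell_i\ell_j=1-P^2\geq1-P,
\]
as required. Let $n\geq4$, and put $p=\frac{n-2}2\geq1$ and $b=\binom{n-1}2=(n-1)p$. We have to prove that
\begin{equation}\label{multi}
E-(n-1)P\leq b .
\end{equation}

The left side is affine in each variable. For even $n$ it is also unchanged when all signs are reversed. If all $|\ell_i|\leq1$, it suffices to check the vertices of $[0,1]^n$ for odd $n$, and of $[-1,1]^n$ for even $n$. Otherwise we may assume $\ell_1=L>1$, and the other variables range over $[0,L^{-1}]$ or $[-L^{-1},L^{-1}]$. Apart from the trivial case $\ell=0$, we may therefore assume that $\ell_1=L\geq1$ and that $\ell_2,\dots,\ell_n$ lie in $\{0,L^{-1}\}$ for odd $n$ and in $\{\pm L^{-1}\}$ for even $n$. Put $x=L^{-2}\in(0,1]$.

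If $\ell_2=\dots=\ell_n=L^{-1}$, then $E=n-1+bx$ and $P=x^p$. In this case \eqref{multi} is Bernoulli's inequality $1-x^p\leq p(1-x)$.

If $n$ is odd and exactly $k\leq n-2$ of $\ell_2,\dots,\ell_n$ are non-zero, then $P=0$ and $E=k+\binom k2x\leq\binom{k+1}2\leq b$.

If $n$ is even and exactly $k$ of them are negative, put $s=n-1-2k$. Then
\[
E=s+\tfrac x2(s^2-n+1),\qquad P=(-1)^kx^p .
\]
For even $k$, the value of $E$ is at most its value at $k=0$, and $P$ is the same. For odd $k$, we use $x^p\leq x$ to bound the left side of \eqref{multi} by $s+\frac x2(s^2+n-1)$. This is affine in $x$. At $x=0$ it is $s\leq n-3\leq b$. At $x=1$ it is $\frac12\big((n-2k)^2+n-2\big)\leq b$, because $|n-2k|\leq n-2$.
\end{proof}

\begin{lemma}\label{alg2}
In case \textup{(C)}, suppose that $\Ric_{g_1}\geq A\,g_1$ and $\frac12R_{g_1}g_1-\Ric_{g_1}\geq B\,g_1$ with constants $A,B>0$. Then \eqref{slack} holds with $\theta=\frac{AB}{n(A+B)}$.
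\end{lemma}

\begin{proof}
Here $J>0$, so we may take $\lambda_1\geq\dots\geq\lambda_n>0$. The inequality of arithmetic and geometric means gives
\[
\kappa R_{g_1}-\C\geq\kappa\sum_{i<j}K_{ij}(1-\lambda_i^2\lambda_j^2)\geq\kappa\Sigma,
\qquad\Sigma:=\sum_{i<j}K_{ij}(1-\lambda_i\lambda_j).
\]
Every term of $\Sigma$ is nonnegative. Since $1-J\leq1-\lambda_n^n\leq n(1-\lambda_n)$, it suffices to prove that $1-\lambda_n\leq(A^{-1}+B^{-1})\Sigma$.

If $\lambda_1\leq1$, the terms with $j=n$ give $\Sigma\geq A(1-\lambda_n)$.

If $\lambda_1>1$, then $\lambda_i\leq\lambda_1^{-1}$ for $i\geq2$. As $\sum_{2\leq i<j}K_{ij}=\frac12R_{g_1}-\Ric_{g_1}(\epsilon_1,\epsilon_1)$, we get $\Sigma\geq B(1-\lambda_1^{-1})$. Moreover,
\[
1-\lambda_n\leq(1-\lambda_i\lambda_n)+(1-\lambda_1^{-1})\qquad\text{for all }i<n.
\]
Multiply by $K_{in}$, sum over $i$, and divide by $\Ric_{g_1}(\epsilon_n,\epsilon_n)\geq A$. This gives $1-\lambda_n\leq\Sigma/A+\Sigma/B$.
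\end{proof}

\section{Proof of main results}\label{sec3}

We prove the rigidity theorem for spheres and the obstruction for products first, and then combine them. The extensions to other closed manifolds and to complete manifolds come last.

\subsection{Proof of Theorem \ref{conf}}

Let $g_1$ be the round metric, and let $\C$ be as in case (A) or (B). For even $n$, apply Lemma \ref{alg} to $\ell_i=\tau_i\lambda_i$ with $\tau_1\cdots\tau_n=1$. For odd $n$, apply it to $\ell_i=|\lambda_i|$. In both cases $\ell_1\cdots\ell_n=J$; for odd $n$ this uses $J\geq0$. Hence \eqref{slack} holds with $\theta=\theta_n$, and \eqref{Phi} becomes
\begin{equation}\label{Phi2}
\Phi=(R_g-R_{g_0})+\frac{c_n\kappa}2\,(1-J)\Big(a_n-\frac{\Delta v}v\Big).
\end{equation}
Both summands are nonnegative.

The potential $R_g-\C$ is continuous, so $-c_n\Delta_g+R_g-\C$ has a positive first eigenfunction $\varphi\in C^1(M)$. Propositions \ref{dirac} and \ref{barta} give
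\[
0\geq\int_M\big(c_n|\nabla\varphi|^2+(R_g-\C)\varphi^2\big)\geq\int_M\Phi\,\varphi^2 .
\]
Thus $\Phi\equiv0$, and in particular $R_g=R_{g_0}\circ f$. If $\Delta v<a_nv$, we also get $J\equiv1$. Then $f$ is a local isometry, hence a covering of $\Sph^n$, hence an isometry. Taking $M=\Sph^n$ and $f=\mathrm{id}$ gives the first statement of the theorem. \qed

\subsection{Proof of Theorem \ref{nec}}

The idea is to spread a gain in total scalar curvature evenly over $Y$ by warping one Euclidean direction. It combines the first variation argument of \cite{KW} with the warped products of \cite{FS,GL}.

Let $g_t$ be a smooth family of metrics on $Y$ which starts at $g_0$, and let $h=\partial_tg_t|_{t=0}$. Suppose that $\int_Y\langle\Ric_{g_0},h\rangle<0$. The derivative of the scalar curvature at $t=0$ is
\[
\dot R=\dv\dv h-\Delta\operatorname{tr}h-\langle\Ric_{g_0},h\rangle .
\]
Its mean value $\delta$ is positive. Solve $2\Delta_{g_0}\psi=\dot R-\delta$, and add a constant so that $\psi\geq0$. For $t>0$ consider the complete metric
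\[
G_t=g_t+4\big((1+t\psi)^2dy_1^2+dy_2^2+\dots+dy_m^2\big)
\]
on $Y\times\R^m$. Its scalar curvature is
\[
R_{G_t}=R_{g_t}-\frac{2t\,\Delta_{g_t}\psi}{1+t\psi}=R_{g_0}+t\delta+O(t^2),
\]
uniformly on $Y\times\R^m$. So $\inf(R_{G_t}-R_{g_0})>0$ for small $t>0$.

(1) Suppose that $\Ric_{g_0}(e,e)<0$ for a unit vector $e$. Extend $e$ to a local unit vector field with the same property. Take a non-zero cutoff function $0\leq\eta\leq1$ supported in its domain, and put $g_t=g_0+t\eta\,e^\flat\otimes e^\flat$. The construction above applies, and $G_t\geq g_0+g_{\R^m}$. So $Y\times\R^m$ is not gap length extremal.

(2) By (1) we have $\Ric_{g_0}\geq0$. Suppose that $2\Ric_{g_0}(e,e)>R_{g_0}$ for a unit vector $e$, and choose a local extension and a cutoff $\eta$ as before. Obtain $g_t$ from $g_0$ by multiplying it by $\exp(-t\eta)$ on $\R e$ and by $\exp(t\eta)$ on $e^\perp$. Then
\[
\langle\Ric_{g_0},h\rangle=\eta\big(R_{g_0}-2\Ric_{g_0}(e,e)\big),
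\]
so the construction applies again. For $t\leq1$, any two eigenvalues of $G_t$ with respect to $g_0+g_{\R^m}$ have product at least $1$. Thus $G_t$ is larger in area, and $Y\times\R^m$ is not gap area extremal.

Finally, in dimension three the sectional curvature of $e^\perp$ is $\frac12R_{g_0}-\Ric_{g_0}(e,e)$. \qed

\subsection{Proof of Theorem \ref{main}}

We need conformal factors with a small Laplacian and a prescribed Hessian at one point.

\begin{lemma}\label{perturb}
Let $(Y^n,g_1)$ be closed, let $p\in Y$, and let $Q$ be a trace-free symmetric bilinear form on $T_pY$. There are smooth functions $v_j\to1$ in $C^{1,\alpha}$, for every $\alpha<1$, such that $\Delta_{g_1}v_j\to0$ uniformly and the metrics $g^{(j)}=v_j^{2/(n-2)}g_1$ satisfy
\begin{equation}\label{ricj}
\Ric_{g^{(j)}}=\Ric_{g_1}-\chi_jQ+o(1),\qquad R_{g^{(j)}}=R_{g_1}+o(1)
\end{equation}
uniformly. Here $Q$ is extended with constant coefficients in normal coordinates at $p$. The functions $\chi_j$ take values in $[0,1]$, equal $1$ at $p$, and have supports which shrink to $p$.
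\end{lemma}

\begin{proof}
Let $\chi:\R\to[0,1]$ be smooth, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. In normal coordinates $x$ at $p$, and for large $j$, put
\[
\chi_j=\chi\big(-j^{-1}\log|x|\big),\qquad v_j=1+\tfrac12\chi_j\,Q(x,x).
\]
Then $\chi_j$ is supported in $|x|\leq e^{-j}$, and $|x||\nabla\chi_j|+|x|^2|\nabla^2\chi_j|\leq C/j$. Hence $v_j\to1$ in $C^1$ and $\nabla^2v_j=\chi_jQ+o(1)$ uniformly. It follows that $\Delta v_j\to0$ and, by interpolation, that $v_j\to1$ in $C^{1,\alpha}$. With $\sigma=\frac{\log v_j}{n-2}$ we have
\[
\Ric_{g^{(j)}}=\Ric_{g_1}-(n-2)(\nabla^2\sigma-d\sigma\otimes d\sigma)-\big(\Delta\sigma+(n-2)|\nabla\sigma|^2\big)g_1,
\]
which gives \eqref{ricj}.
\end{proof}

Apply the lemma to the round sphere with $Q=s\,(g_1-n\,e^\flat\otimes e^\flat)$, where $e$ is a unit vector at $p$ and $s>0$. For large $j$ we have $\Delta v_j<a_nv_j$, so $g^{(j)}$ is area rigid by Theorem \ref{conf}. Up to uniformly small errors, its scalar curvature is $n(n-1)$ and its Ricci eigenvalues are
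\[
(n-1)(1+s\chi_j)\quad\text{(once)},\qquad n-1-s\chi_j\quad\text{($n-1$ times)}.
\]

Take $s=n$. Then the Ricci tensor at $p$ has an eigenvalue close to $-1$, and Theorem \ref{nec}(1) gives part (1).

Take $s=n/2$. Since $n/2<n-1$, the Ricci curvature is positive everywhere. At $p$, twice its largest eigenvalue is close to $(n-1)(n+2)$, which exceeds $n(n-1)$. Theorem \ref{nec}(2) gives part (2). \qed

\begin{remark}
The metrics $G_t$ are invariant under translations of $\R^m$. So the conclusions of Theorem \ref{main} also hold with any flat torus $\mathbb T^m$ in place of $\R^m$.
\end{remark}

\subsection{Proof of Theorem \ref{general}}

Since $Y$ is compact, Lemma \ref{alg2} gives \eqref{slack} with some $\theta>0$. Put $a=2\theta/c_n$. Let $\Delta_{g_1}v<av$, and let $g$ be a metric on $Y$ which is larger in area than $g_0=v^{2/(n-2)}g_1$ and has $R_g\geq R_{g_0}$. Then $\Phi\geq0$ in \eqref{Phi}. As in the proof of Theorem \ref{conf}, case (C) of Proposition \ref{dirac} forces $\Phi\equiv0$. Hence $J\equiv1$, that is, $g=g_0$.

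Next, apply Lemma \ref{perturb} with a form $Q$ so large that $\Ric_{g_1}-Q$ has a negative eigenvalue at $p$. For large $j$, the metric $g^{(j)}$ is area rigid and its Ricci curvature is negative somewhere. By Theorem \ref{nec}(1), its product with $\R^m$ is not gap length extremal.

Finally, let $g_1$ be the round metric on $\Sph^n$ with $n\geq4$ even, and fix one such $v_j$. Every metric $g_1'$ which is $C^2$-close to $g_1$ has positive curvature operator, and its constant $a$ is close to that of $g_1$. The inequality $\Delta v_j<av_j$ therefore persists for $g_1'$, and so does the negative Ricci direction of $v_j^{2/(n-2)}g_1'$. These metrics form a $C^2$-neighborhood of $g^{(j)}$. \qed

\subsection{Proof of Theorem \ref{ends}}

Let $Y=\Sph^n\setminus\{p_1,\dots,p_k\}$, and let $g_1$ be the round metric. We have $\Delta v=av$ on $Y$. Near $p_i$, with $d$ the distance to $p_i$ and some $b_i>0$,
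\[
v=b_id^{2-n}(1+o(1)),\qquad|\nabla v|=(n-2)b_id^{1-n}(1+o(1)).
\]
Hence $g_0$ is complete, $\kappa\to0$ at infinity, and $|X|_{g_0}$ has a positive limit on each end. By \eqref{confid},
\[
R_{g_0}=\kappa\big(n(n-1)-\tfrac12c_na\big)+c_n|X|_{g_0}^2 .
\]
Since $\frac12c_na<\theta_n<n(n-1)$, we get $R_{g_0}\geq\sigma$ for a constant $\sigma>0$.

Let $g$ be a complete metric on $Y$ which is larger in area than $g_0$ and has $R_g\geq R_{g_0}$. Suppose that $g\neq g_0$. For a map $f:(Y,g)\to(\Sph^n,g_1)$ write $\C_f=\sum_{i\neq j}|\mu_i\mu_j|$, and write $\C$ for this function when $f$ is the inclusion. Then $\C\leq n(n-1)\kappa$ tends to $0$ at infinity.

\emph{Step 1: the operator $-c_n\Delta_g+R_g-\C$ is bounded below by a constant $\delta>0$.} Its essential spectrum lies in $[\sigma,\infty)$. If the bottom of its spectrum were nonpositive, it would be attained by a positive function $\varphi$ in the form domain. By Lemma \ref{alg}, Proposition \ref{barta} applies with the function $\Phi$ of \eqref{Phi2}. This function is nonnegative, and it is not identically zero because $g\neq g_0$. Approximating $\varphi$ by compactly supported functions and using Fatou's lemma, we obtain $0\geq\int_Y\Phi\varphi^2>0$, a contradiction.

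\emph{Step 2: making the map constant at infinity.} For small $\eta>0$, take a smooth $3$-Lipschitz map of $\Sph^n$ to itself which is the identity outside the balls $B_{2\eta}(p_i)$, preserves these balls, and collapses each $B_\eta(p_i)$ to $p_i$. Inside $B_\eta(p_i)$, modify it by a function of $d$ with values in a curve from $p_i$ to a fixed point $x_0$. We obtain a map $f:Y\to\Sph^n$ of degree one which equals $x_0$ outside a compact set.

The modification has rank at most one, so $\C_f\leq9n(n-1)\kappa$ on the balls $B_{2\eta}(p_i)$. Elsewhere $\C_f=\C$. For small $\eta$ we can therefore choose a smooth compactly supported function $V\geq\C_f$ with
\[
L:=-c_n\Delta_g+R_g-V\geq\delta/2 .
\]

\emph{Step 3: a complete conformal metric.} Let $\beta\geq0$ be smooth, compactly supported and positive on the support of $V$. Solve $Lw=\beta$ with zero boundary values on an exhaustion of $Y$. The solutions are nonnegative and bounded in $H^1$, hence locally uniformly bounded. Outside the support of $\beta$ the potential of $L$ is positive, so by the maximum principle they are uniformly bounded. In the limit we obtain a bounded smooth solution $w\geq0$ on $Y$.

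For small $\varepsilon>0$, the function $L(w+\varepsilon)=\beta+\varepsilon(R_g-V)$ has a positive lower bound. The metric $\tilde g=(w+\varepsilon)^{4/(n-2)}g$ is complete, and
\begin{equation}\label{strict}
\inf_Y\big(R_{\tilde g}-\tilde\C_f\big)>0,
\end{equation}
where $\tilde\C_f$ is computed with $\tilde g$.

\emph{Step 4: the index.} We use the relative index theorem of Gromov and Lawson \cite{GL}. On a complete even-dimensional spin manifold with uniformly positive scalar curvature at infinity, let $E^\pm$ be two bundles of equal rank which are trivial, with trivial connections, outside a compact set. Then the indices of the two twisted Dirac operators differ by $\int\hat A\wedge(\operatorname{ch}E^+-\operatorname{ch}E^-)$.

If $n$ is even, take for $E^\pm$ the pull-backs by $f$ of the half-spinor bundles of $\Sph^n$. The integral equals $\pm2$. But \eqref{lich} and \eqref{strict} show that both operators are invertible, a contradiction.

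If $n$ is odd, use the map \eqref{susp} on $Y\times\R/2\mathbb Z$. Outside a compact set it takes values in a single meridian, so the pulled-back bundles are trivial there, with trivial connections. Since $df$ has compact support, \eqref{strict} persists on the product when $\rho$ is large. We reach the same contradiction.

Therefore $g=g_0$. \qed

\end{document}
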